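\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\VV{\mathbb{V}}
\def\ve{\varepsilon}
\def\CSA{\operatorname{CSA}}
\def\fl#1{\left\lfloor #1\right\rfloor}

\title{Asymptotic distribution of the longest carry chain\\
in the product of two random integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The longest carry chain in the sum of two random $n$-bit integers
follows a law found by Knuth. Izsak and Pippenger showed that the same
law governs the final addition when a random integer is multiplied by
a constant with carry-save adders, whatever the order of the
additions, and asked whether this remains true when both factors are
random. We answer their question. Knuth's law, with its mean and
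variance, holds for the sequential order and for every tree-shaped
order. It does not hold for all orders: the mean is always at most
$\log_2n+O(1)$, but it can be as small as $O(\log\log n)$. When zero
partial products are added instead of skipped, the law becomes an
explicit mixture depending on the tree, and for the array multiplier
the variance rises from about $3.507$ to about $5.588$.
\end{abstract}

\section{Introduction}

The time needed to add two integers is governed by the distance over
which a carry has to travel. The typical value of this distance is one
of the oldest quantities in the average-case analysis of
algorithms\footnote{It is estimated in the 1946 report of Burks,
Goldstine and von Neumann \cite{BGN} on the design of an electronic
computer.}, and for two independent operands it is known in great
detail. Many additions, however, occur as the last step of a
multiplication. Their operands are then complicated and strongly
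dependent functions of the two factors. This paper analyzes the carries
in such an addition when both factors are random.

\paragraph{Carry chains.}
A \emph{word} is a nonnegative integer $w$. We write $w(j)$ for its
binary digit in \emph{column} $j\ge0$, and $|w|$ for its number of
ones. A pair of words $(S,C)$ \emph{generates} at $j$ if
$S(j)=C(j)=1$, and \emph{propagates} at $j$ if $S(j)\ne C(j)$. Let
\[
 E_{j,k}:=\{(S,C)\text{ generates at $j$ and propagates at }
 j+1,\dots,j+k\}\qquad(k\ge0).
\]
This event is a carry chain of length $k+1$. The length $L\ge0$ of the
longest chain thus exceeds $k$ exactly when some $E_{j,k}$ occurs.
Two facts will be used repeatedly. Chains that start in different
columns are disjoint, and
\begin{equation}\label{zero}
 E_{j,k}\quad\Longrightarrow\quad
 S+C\text{ vanishes in the columns }j+1,\dots,j+k.
\end{equation}

\paragraph{The Poisson heuristic.}
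Let $G$ be the number of generating columns. If each carry survives
each further column with probability $1/2$, and distant chains are
nearly independent, then one expects
\[
 \boxed{\ \PP(L\le k)\approx\EE\bigl(e^{-G/2^k}\bigr).\ }
\]
For two independent $n$-bit operands $G\approx n/4$, and this gives the
correct answer $\exp(-n/2^{k+2})$.

\paragraph{A problem of Izsak and Pippenger.}
A \emph{carry-save adder}, or simply an adder, turns three words into a
\emph{sum word} and a \emph{carry word}, $(S,C)=\CSA(w_1,w_2,w_3)$, by
the rule
\begin{equation}\label{csa}
 S(j)+2C(j+1)=w_1(j)+w_2(j)+w_3(j),\qquad C(0)=0.
\end{equation}
The total is preserved. To compute $ab$, one takes a shifted copy of
$b$ for each one in $a$, reduces these copies to two words by adders,
and finishes with an ordinary addition.

Izsak and Pippenger \cite{IP} proved that if $a\ge3$ is a fixed odd
integer and $b$ is a random $n$-bit integer, then the longest chain in
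the final addition has asymptotically the same law as for two
independent operands, for every order of the adders. They closed their
paper with the ``apparently even more challenging problem'' of deciding
whether this result holds when $a$ is an independent random $n$-bit
integer. We show that it holds for a large natural class of orders and
fails in general.

\paragraph{A comparison with the case of a constant multiplier.}
The proof in \cite{IP} rests on two properties. Almost every column
involves a bit of $b$ that is absent from all lower columns, which
makes the sum bits uniform. Also, complementing $b$ complements almost
every bit of every word, which makes the carry bits unbiased.

For an $n$-bit multiplier, the first property is lost in the upper half
of the product, where all bits of both factors have already been used.
The second survives only in the few columns met by all the shifted
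copies. We replace the first by an exact formula showing that a tree of
adders forgets how a partial sum was represented, and the second by a
count of ones.

\paragraph{Organization of this paper.}
Section~\ref{s-tree} treats tree-shaped orders. Section~\ref{s-full}
deals with the variant in which zero partial products are not skipped,
and Section~\ref{s-any} with arbitrary orders. Table~\ref{tb} collects
the results.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}\hline
Order & Zero rows & Mean & Variance\\ \hline\hline
any tree order & skipped & $\log_2n-0.6673$ & $3.5070$\\ \hline
balanced & added & $\log_2n-0.6673$ & $3.5070$\\ \hline
sequential & added & $\log_2n-2.1099$ & $5.5884$\\ \hline
any order & either & $\le\log_2n+O(1)$ & \\ \hline
order of Section~\ref{s-any} & skipped & $O(\log\log n)$ & \\ \hline
\end{tabular}
\caption{\emph{The longest carry chain in the product of two random
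$n$-bit integers. Small periodic terms and $o(1)$ terms are omitted.}}
\label{tb}
\end{table}

\section{Tree orders}\label{s-tree}

\subsection{Orders of addition}

Let $a$ and $b$ be independent and uniform on $\{0,\dots,2^n-1\}$, and
write $a_i:=a(i)$. The \emph{row of index $i$} is $a_i2^ib$. In the
\emph{skipping mode}, which is that of \cite{IP}, the \emph{summands}
are the rows with $a_i=1$. In the \emph{full mode} all $n$ rows are
summands. In both modes the summands are listed by increasing index.

An \emph{order} prescribes, for each $n$ and each number $m\ge3$ of
summands, how $m-2$ adders reduce the list to a final pair $(S,C)$,
each word being used once. If $m<3$, the final pair consists of the
summands, padded with zeros. From now on $E_{j,k}$, $L_n$ and $G_n$
refer to the final pair.

A \emph{tree order} is described by a rooted tree. Each node $v$ owns a
run of consecutive summands, with total $V_v$, and outputs a pair with
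$S_v+C_v=V_v$. The root owns all summands. There are three kinds of
nodes.
\begin{itemize}
\item[(T0)] The node owns three summands and applies one adder to them.
\item[(T1)] The node joins a child $v'$ to an adjacent summand $w$:
\[(S_v,C_v)=\CSA(S_{v'},C_{v'},w).\]
\item[(T2)] The node joins two adjacent children $v'$ and $v''$, either
of which may come first in the list:
\[
 (X_v,Y_v)=\CSA(S_{v'},C_{v'},S_{v''}),\qquad
 (S_v,C_v)=\CSA(X_v,Y_v,C_{v''}).
\]
\end{itemize}
A node of kind (T2) is a 4:2 compressor. The \emph{sequential order}
applies (T0) to the first three summands and then adds the others one
at a time. The \emph{balanced order} halves the list recursively, using
(T2), and treats lists of at most five summands sequentially.

\subsection{Known and new results}

\paragraph{Known results.}
For two independent $n$-bit operands, the mean of the longest chain was
bounded above by $\log_2n+1$ in \cite{BGN} and below by $\log_2n-2$ by
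Claus \cite{Claus}. Knuth \cite{Knuth} found the asymptotic
distribution and mean, and Pippenger \cite{Pip} the variance. As
recalled above, these formulas were extended to constant multipliers in
\cite{IP}. We know of no earlier limit law for two random factors.

\paragraph{The law for two random factors.}
Let $\chi_\ell:=2\ell\pi i/\log2$. Given a function $g$ and a constant
$\mu$, define the $1$-periodic functions
\begin{equation}\label{per}
\begin{split}
 \varpi_1(t)&:=\frac1{\log2}\sum_{\ell\ne0}g(\chi_\ell)e^{2\ell\pi it},\\
 \varpi_2(t)&:=\frac2{(\log2)^2}\sum_{\ell\ne0}
 \bigl(g'(\chi_\ell)-\mu g(\chi_\ell)\log2\bigr)e^{2\ell\pi it}
 -\varpi_1(t)^2.
\end{split}
\end{equation}
Below, $\gamma$ is Euler's constant.

\begin{thm}\label{thm-main}
In the skipping mode, uniformly over all tree orders and all $k\ge0$,
\begin{align*}
 \PP(L_n\le k)&=\exp\bigl(-n/2^{k+2}\bigr)+o(1),\\
 \EE(L_n)&=\log_2n+\frac{\gamma}{\log2}-\frac32+\varpi_1(\log_2n)+o(1),\\
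 \VV(L_n)&=\frac{\pi^2}{6(\log2)^2}+\frac1{12}+\varpi_2(\log_2n)+o(1),
\end{align*}
where $g(s)=-4^{-s}\Gamma(-s)$ and $\mu=\gamma/\log2-2$ in \eqref{per}.
\end{thm}

These are the formulas for the sum of two independent $n$-bit integers,
although the final addition now has $2n$ columns.

\paragraph{Sketch of our approach.}
We first show that, given $b$, short blocks of digits of a partial sum
$V_u$ are almost uniform. We then show that a node $u$ far below the
root affects a given column of the final pair, with high probability,
only through such a block. Together these facts justify the factor
$2^{-k}$ in the Poisson heuristic. The number $G_n$ is evaluated
separately, and the method of factorial moments completes the proof.
All propositions of this section hold in both modes. Throughout, $n$ is
large and implied constants do not depend on the tree.

\subsection{The digits of a random product}

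In this subsection $F\subseteq[0,n)$ is a set of indices, $A\ge0$ is an
integer, and
\begin{equation}\label{V}
 V:=b\Bigl(A+\sum_{i\in F}\ve_i2^i\Bigr),\qquad
 \nu(q):=\#\bigl(F\cap[q-n,q)\bigr),
\end{equation}
where the $\ve_i$ are independent fair bits, independent of $b$. Write
$e(y):=e^{2\pi iy}$.

\begin{lmm}\label{lm-char}
If $\theta=p/2^q$ with $p$ odd, then
$\EE\bigl|\EE(e(\theta V)\mid b)\bigr|\le2^{-\nu(q)/2}$.
\end{lmm}
\begin{proof}
We have
\[
 \bigl|\EE(e(\theta V)\mid b)\bigr|^2
 \le\prod_{i\in F\cap[q-n,q)}\cos^2\bigl(\pi pb/2^{q-i}\bigr).
\]
The factor of index $i$ depends only on $b(0),\dots,b(q-i-1)$. Changing
the last of these bits turns $\cos^2$ into $\sin^2$, so the average over
this bit is $1/2$. Averaging over the bits of $b$ from the highest
downwards shows that the product has mean $2^{-\nu(q)}$. Now apply the
Cauchy--Schwarz inequality.
\end{proof}

\begin{lmm}\label{lm-dig}
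Fix $r$, and let $J_s=[q_s-k_s,q_s)$, $1\le s\le r$, be disjoint
intervals of columns, in increasing order.
\begin{itemize}
\item[(i)] If $\nu(q)\ge\nu$ for all $q\in\bigcup_s(q_s-k_s,q_s]$, then
\[
 \PP(V\text{ vanishes on every }J_s)
 \le3^r\bigl(2^{-k_1-\dots-k_r}+2^{-\nu/2}\bigr).
\]
\item[(ii)] Suppose that $k_s\le3\log_2n$, that the $J_s$ are at least
$n^{1/4}$ apart, and that $\nu(q)\ge n^{1/5}$ for all $q$ within
$n^{1/4}$ of some $J_s$. Let $\eta(b)$ be the total variation distance
between the uniform law and the law, given $b$, of the digits of $V$ on
$\bigcup_sJ_s$. Then $\EE(\eta(b))=O(n^{-B})$ for every fixed $B$.
\end{itemize}
\end{lmm}
\begin{proof}
Let $\xi_s$ be the fractional part of $V/2^{q_s}$.

(i) The word $V$ vanishes on $J_s$ exactly when $\xi_s<1/H$, where
$H=2^{k_s}$. The Fej\'er kernel gives
\[
 \mathbf 1_{[0,1/H)}(\xi)\le\frac{\pi^2}{4H}\sum_{|p|<H}
 \Bigl(1-\frac{|p|}H\Bigr)e\Bigl(p\xi-\frac p{2H}\Bigr).
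\]
The constant term is less than $3/H$, and the moduli of the
coefficients sum to less than $3$. Multiply these $r$ inequalities.
Each nonconstant term is a multiple of $e(\theta V)$ with
$\theta=\sum_sp_s2^{-q_s}$. If $s$ is the last index with $p_s\ne0$,
the reduced denominator of $\theta$ is $2^q$ with $q_s-k_s<q\le q_s$.
Lemma~\ref{lm-char} gives the claim.

(ii) The Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}
implies that, for every integer $H\ge1$, the conditional probability
that $(\xi_1,\dots,\xi_r)$ lies in a box differs from the volume of the
box by
\[
 O\Bigl(\frac1H+\sum_{0<\max_s|p_s|\le H}
 \bigl|\EE\bigl(e(p_1\xi_1+\dots+p_r\xi_r)\mid b\bigr)\bigr|\Bigr).
\]
Take $H=2^{\lceil(\log n)^2\rceil}$. As in (i), each frequency has
reduced denominator $2^q$ with $q$ within $\log_2H$ of some $q_s$. The
bound therefore has mean $O(1/H+H^r2^{-n^{1/5}/2})$. Each of the at
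most $n^{3r}$ digit patterns corresponds to a box, and (ii) follows.
\end{proof}

For $j\ge0$, let $R_{j,k}$ be the event that $j+k<2n$ and $ab$ vanishes
in the columns $j+1,\dots,j+k$. By \eqref{zero},
$E_{j,k}\subseteq R_{j,k}$ for every order.

\begin{cor}\label{cor-up}
For every nonrandom set $\mathcal J$ of columns and every $k\ge0$,
\begin{equation}\label{runs}
 \PP\Bigl(\bigcup_{j\in\mathcal J}R_{j,k}\Bigr)
 =O\bigl(2^{-k}\#\mathcal J+2^{-k/7}\bigr).
\end{equation}
In particular, for every order and in either mode,
\begin{equation}\label{upper}
 \PP(L_n>k)=O\bigl(n2^{-k}+2^{-k/7}\bigr).
\end{equation}
\end{cor}
\begin{proof}
We may assume $k\ge3$. Apply Lemma~\ref{lm-dig}(i) with $A=0$ and
$F=[0,n)$, so that $\nu(q)=\min(q,2n-q)$. A run contained in
$[2k,2n-2k)$ has probability $O(2^{-k})$. For each of the $O(k)$ other
runs, the lemma applied to its middle third gives $O(2^{-k/6})$.
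\end{proof}

\subsection{Adders and floor functions}

For a node $v$, define
\[
 t_v(c):=\fl{S_v/2^c}+2\fl{C_v/2^{c+1}},\qquad
 h_v(c):=\fl{S_v/2^c}+\fl{C_v/2^c}=\fl{t_v(c-1)/2}.
\]
If $v$ is of kind (T2), put also $y_v(c):=h_{v'}(c)+t_{v''}(c)$. With
$\oplus$ denoting digitwise addition modulo $2$, we have
\begin{equation}\label{par}
 S_v(c)\equiv t_v(c),\qquad (S_v\oplus C_v)(c)\equiv h_v(c),\qquad
 X_v(c)\equiv y_v(c)\pmod2.
\end{equation}
The next lemma is deterministic.

\begin{lmm}\label{lm-forget}
Let $u$ be a descendant of $v$ at distance $\tau\ge2$, and let $f$ be
one of $t_v$, $h_v$, $y_v$. There is an integer $D\in[\tau-1,2\tau+1]$
such that, for $c\ge D$,
\begin{equation}\label{forget}
 f(c)=\fl{V_u/2^c}+\psi_c-\delta_c,\qquad\delta_c\in\{0,1\}.
\end{equation}
Here $\psi_c$ is a function of the summands outside $u$ and of the
block of digits of $V_u$ on $[c-D,c)$. Moreover, $\delta_c=0$ unless
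this block takes one of two values determined by the summands outside
$u$.
\end{lmm}
\begin{proof}
By \eqref{csa}, $t_v(c)$ is the sum of $\fl{w/2^c}$ over the three
inputs $w$ of the last adder of $v$. For (T1) this gives
\[
 t_v(c)=\fl{\frac{t_{v'}(c-1)}2}+\fl{\frac w{2^c}}.
\]
For (T2), the same observation applied to both adders gives
\begin{align*}
 t_v(c)&=\fl{\frac{h_{v'}(c-1)+\fl{S_{v''}/2^{c-1}}}2}
 +\fl{\frac{C_{v''}}{2^c}}\\
 &=\fl{\frac{h_{v'}(c-1)+t_{v''}(c-1)}2}
 =\fl{\frac{t_{v'}(c-2)+2t_{v''}(c-1)}4}.
\end{align*}
Thus, in terms of the function $t$ of any one child, $t_v(c)$ has the
form $\fl{(t(c-d)+z)/2^d}$, where $d\in\{1,2\}$ and the integer $z$
depends only on the summands outside that child. Likewise $y_v$ has this
form with $d\in\{0,1\}$, and $h_v$ has it in terms of $t_v$ with $d=1$.
The form is preserved under composition, the values of $d$ being added.
Hence
\[
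 f(c)=\fl{\frac{t_u(c-D)+z(c)}{2^D}},
\]
where $D$ is as stated and the integer $z(c)$ depends only on the
summands outside $u$.

For every $c'\ge0$,
\[
 V_u-2^{c'}t_u(c')=(S_u\bmod2^{c'})+(C_u\bmod2^{c'+1})<3\cdot2^{c'}.
\]
So $t_u(c-D)$ is smaller than $\fl{V_u/2^{c-D}}$ by $0$, $1$ or $2$.
Write $\fl{V_u/2^{c-D}}=2^D\fl{V_u/2^c}+\beta$, so that $\beta$ is the
block in question, and set $\psi_c:=\fl{(\beta+z(c))/2^D}$. Then
\eqref{forget} holds, and $\delta_c=1$ requires
$\beta+z(c)\equiv0$ or $1\pmod{2^D}$.
\end{proof}

\subsection{From generated carries to long chains}

\paragraph{Fixing the tree.}
In the skipping mode the tree depends on $a$. To remove this
dependence, group the indices into pairs $\{2i,2i+1\}$ and condition on
the sequence $\sigma:=(a_{2i}+a_{2i+1})_{i\ge0}$. Let $F$ be the set of
even $i\le n-2$ with $a_i+a_{i+1}=1$, and put $\ve_i:=a_{i+1}$ for
$i\in F$. Such a pair contributes $2^i(1+\ve_i)$ to $a$. Given
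$\sigma$, the $\ve_i$ are independent fair bits, the tree is fixed, and
so is the pair containing the index of each summand.

Call $\sigma$ \emph{good} if every interval of at least $n^{1/4}$
indices in $[0,n)$ contains at least $n^{1/5}$ points of $F$. By
Hoeffding's inequality, this fails with probability $O(n^{-B})$ for
every $B$. \emph{In this subsection and the next, all probabilities are
conditional on a good $\sigma$, and all estimates are uniform in
$\sigma$.} The indices of the summands then leave no gap longer than
$O(n^{1/4})$ in $[0,n)$.

For a node or a single summand $u$, let $I_u=[\lambda_u,\rho_u)$ be the
smallest interval made of whole pairs that contains its indices. All
words of $u$ are multiples of $2^{\lambda_u}$ and less than
$2^{\rho_u+n}$. They therefore vanish outside the \emph{span}
$[\lambda_u,\rho_u+n)$.

For a node $u$, put $F_u:=F\cap[\lambda_u+2,\rho_u-2)$, and let
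$\mathcal G_u$ be the $\sigma$-field generated by $b$ and the $\ve_i$
with $i\notin F_u$. The summands outside $u$ are
$\mathcal G_u$-measurable. Given the $\ve_i$ with $i\notin F_u$, the
word $V_u$ has the form \eqref{V} with $F_u$ in place of $F$.

\paragraph{Regular columns.}
Put $\tau:=\fl{\frac1{10}\log_2n}$. A column $j\in[0,2n)$ is
\emph{regular} if it is at distance at least $\sqrt n$ from $0$, from
$2n$, and from both ends of the span of each node of depth at most
$2\tau$. Only $O(4^\tau\sqrt n)=O(n^{7/10})$ columns are irregular.
Columns are \emph{separated} if they are pairwise at least $\sqrt n$
apart.

\begin{lmm}\label{lm-node}
Let $v$ have depth at most $\tau$ and $\rho_v-\lambda_v\ge\sqrt n$. Fix
$r$, and let $j_1,\dots,j_r$ be separated regular columns with $j_1$ in
the span of $v$. Let $J_s\ni j_s$ be intervals of at most $3\log_2n$
columns. Then $v$ has a descendant $u$ at distance $\tau$ such that,
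with $\mathcal A:=\{s:j_s\text{ lies in the span of }u\}$,
\begin{itemize}
\item[(a)] $1\in\mathcal A$;
\item[(b)] given $\mathcal G_u$, the digits of $V_u$ on
$\bigcup_{s\in\mathcal A}J_s$ are uniform, up to an error in total
variation whose mean is $O(n^{-B})$ for every $B$;
\item[(c)] for $s\notin\mathcal A$, the digits on $J_s$ of the words
produced at $v$ are $\mathcal G_u$-measurable.
\end{itemize}
\end{lmm}
\begin{proof}
For $q$ in the span of a node $u$, the interval $I_u\cap[q-n,q)$ has
length
\begin{equation}\label{len}
 \min(n,\ q-\lambda_u,\ \rho_u+n-q,\ \rho_u-\lambda_u).
\end{equation}
So $I_v\cap[j_1-n,j_1)$ has length at least $\sqrt n$. There are at most
$2^\tau$ descendants of $v$ at distance $\tau$, and they own all but
$O(2^\tau)$ of its summands. Their intervals thus cover all but
$O(2^\tau n^{1/4})$ points of $I_v$. One of them, $u$, has at least
$n^{1/3}$ points of $I_u$ in $[j_1-n,j_1)$. This gives (a).

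Let $s\in\mathcal A$. Since $j_s$ is regular and $u$ has depth at most
$2\tau$, the length \eqref{len} is at least $n^{1/3}$ for all $q$ within
$n^{1/4}$ of $J_s$. As $\sigma$ is good, Lemma~\ref{lm-dig}(ii) gives (b).

If $s\notin\mathcal A$, the outputs of $u$ vanish in all columns at
distance less than $\sqrt n$ from $j_s$. The words produced at $v$ are
obtained from these outputs and from $\mathcal G_u$-measurable words by
at most $2\tau$ adders. Each adder moves information by at most one
column, and (c) follows.
\end{proof}

We also record a crude bound. Fix $r$, let
$j_1,\dots,j_r\in[\sqrt n,2n-\sqrt n]$ be distinct, and let
$0\le k_s\le2\log_2n$. Since distinct chains are disjoint, \eqref{zero}
and Lemma~\ref{lm-dig}(i) give
\begin{equation}\label{crude}
 \PP\Bigl(\bigcap_sE_{j_s,k_s}\Bigr)=O\bigl(2^{-k_1-\dots-k_r}\bigr).
\end{equation}

\begin{prop}\label{pr-sample}
Fix $r$. For separated regular columns $j_1,\dots,j_r$ and
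$0\le k_s\le2\log_2n$,
\[
 2^{k_1+\dots+k_r}\,\PP\Bigl(\bigcap_sE_{j_s,k_s}\Bigr)
 =\PP\Bigl(\bigcap_sE_{j_s,0}\Bigr)+O\bigl(n^{-1/10}\bigr).
\]
\end{prop}
\begin{proof}
Every regular column lies in the span of the root $v$. Apply
Lemma~\ref{lm-node} with $J_s=[j_s-2\tau-1,j_s+2\log_2n]$, and then
Lemma~\ref{lm-forget} to the resulting node $u$ and to $h=h_v$.

Fix $s\in\mathcal A$ and write $j=j_s$, $k=k_s$. We have
$S(j)+C(j)=h(j)-2h(j+1)$. Also, two words have complementary digits in
their $k$ lowest columns exactly when their sum is $-1$ modulo $2^k$.
Hence
\[
 E_{j,k}=\bigl\{h(j)-2h(j+1)=2,\quad h(j+1)\equiv-1\bmod{2^k}\bigr\}.
\]
With $Q:=\fl{V_u/2^{j+1}}$, the two conditions become, by \eqref{forget},
\[
 V_u(j)+\psi_j-2\psi_{j+1}-\delta_j+2\delta_{j+1}=2,\qquad
 Q+\psi_{j+1}-\delta_{j+1}\equiv-1\bmod{2^k}.
\]

Condition on $\mathcal G_u$, and let $\beta$ be the block of digits of
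$V_u$ on $[j-D,j]$. It determines $V_u(j)$, $\psi_j$ and $\psi_{j+1}$.
Apart from an exceptional proportion $O(2^{-\tau})$ of the values of
$\beta$, we have $\delta_j=\delta_{j+1}=0$. For a nonexceptional
$\beta$, the first condition is decided by $\beta$, and the second
holds for exactly one value of $Q\bmod2^k$. For an exceptional $\beta$,
the second condition allows at most two values.

So $E_{j,k}$ lies between two events determined by the digits of $V_u$
on $J_s$. For uniform digits, both have probability
$2^{-k}(\kappa_s+O(2^{-\tau}))$, where $\kappa_s$ is the proportion of
blocks $\beta$ that are nonexceptional and satisfy the first condition.
The number $\kappa_s$ does not depend on $k$. By Lemma~\ref{lm-node}(b),
\[
 \Bigl(\prod_{s\in\mathcal A}2^{k_s}\Bigr)
 \PP\Bigl(\bigcap_{s\in\mathcal A}E_{j_s,k_s}\Bigm|\mathcal G_u\Bigr)
 =\prod_{s\in\mathcal A}\kappa_s+O(2^{-\tau})+\eta,
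\]
where $\EE|\eta|=O(n^{-B})$ for every $B$.

The events with $s\notin\mathcal A$ are $\mathcal G_u$-measurable by
Lemma~\ref{lm-node}(c). Multiply by
$\prod_{s\notin\mathcal A}2^{k_s}\mathbf 1_{E_{j_s,k_s}}$, which is at
most $n^{2r}$ and has bounded mean by \eqref{crude}, and take
expectations. It follows that the left side of the proposition changes
by $O(2^{-\tau})$ when all $k_s$ with $s\in\mathcal A$, among them
$k_1$, are replaced by $0$. Repeat this step with $j_2,\dots,j_r$ in
the role of $j_1$.
\end{proof}

\subsection{The number of generated carries}

Give each word a \emph{weight} $\omega\in[0,1]$ as follows. The row of
index $i$ has weight $a_i$. At an adder, the sum word receives the
largest of the three input weights, and the carry word receives the
average of the other two. By induction, $S_v$ and $X_v$ have weight $1$
if $v$ owns a row with $a_i=1$, and weight $0$ otherwise. Let
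\[
 \Omega_n:=\text{the weight of the final carry word}.
\]
In the skipping mode all weights equal $1$, and we set $\Omega_n=1$
also when $m<3$.

\begin{prop}\label{pr-count}
We have $\|G_n/n-\Omega_n/4\|_2=O(n^{-1/25})$.
\end{prop}
\begin{proof}
For a summand $u$, and for the sum words of a node $u$, define
\[
 \Delta(Z):=|Z|-\tfrac12\bigl(\rho_u-\lambda_u+n\omega(Z)\bigr),
\]
where $Z$ is the word in question. Use the same definition for
$Z=S_u\oplus C_u$, with the weight of $S_u$. For a carry word, put
$\Delta(Z):=|Z|-\frac12n\omega(Z)$. For summands, clearly
$\|\Delta\|_2=O(\sqrt n)$.

\emph{Sum words.} Let $v$ have depth at most $\tau$, and let $Z$ be
$S_v$, $X_v$ or $S_v\oplus C_v$. We claim that
\begin{equation}\label{lln}
 \|\Delta(Z)\|_2=O\bigl(n2^{-\tau/2}\bigr).
\end{equation}

Suppose first that $\rho_v-\lambda_v\ge\sqrt n$, so that $\omega(Z)=1$.
Let $j,j'$ be separated regular columns in the span of $v$, and take $u$
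from Lemma~\ref{lm-node} with $j_1=j$ and $j_2=j'$. By \eqref{par} and
\eqref{forget}, $Z(j)\equiv V_u(j)+\psi_j\pmod 2$ except with
probability $O(2^{-\tau})$. Either the same holds at $j'$, or $Z(j')$
is $\mathcal G_u$-measurable. By Lemma~\ref{lm-node}(b), up to a
negligible error $V_u(j)$ is a fair bit independent of all the other
quantities involved. Hence $\EE(-1)^{Z(j)+Z(j')}=O(2^{-\tau})$. There
are $O(n^{17/10})$ other pairs of columns. So the sum of $(-1)^{Z(j)}$
over the span, which equals $-2\Delta(Z)$, has second moment
$O(n^22^{-\tau})$.

Suppose next that $\rho_v-\lambda_v<\sqrt n$. If $\omega(Z)=0$, then
$Z=0$ and \eqref{lln} is clear. Otherwise we argue as in \cite{IP}. Let
$i$ be the least index of a summand of $v$ with $a_i=1$. The bit $Z(j)$
is the sum modulo $2$ of the $j$th digits of all summands of $v$ and of
some carry bits, and the latter depend only on lower columns. Hence,
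for $0\le c<n$, the bit $Z(i+c)\oplus b(c)$ is a function of $a$ and
$b(0),\dots,b(c-1)$. Given $a$, these $n$ digits of $Z$ are thus
independent fair bits. The span has fewer than $\sqrt n$ other columns,
and \eqref{lln} follows.

\emph{Carry words.} Every adder $(S,C)=\CSA(w_1,w_2,w_3)$ satisfies
\[
 |S|+2|C|=\sum_l|w_l|,\qquad
 \omega(S)+2\omega(C)=\sum_l\omega(w_l).
\]
If the adder belongs to $v$, the lengths $\rho-\lambda$ attached to
those of its inputs that are not carry words add up to
$\rho_v-\lambda_v+O(n^{1/4})$. Let $v$ have depth less than $\tau$.
By \eqref{lln}, up to errors of norm $O(n2^{-\tau/2})$, we find that
$\Delta(C_v)$ equals
\[
 0,\qquad \tfrac12\Delta(C_{v'}),\qquad
 \tfrac14\Delta(C_{v'})+\tfrac12\Delta(C_{v''})
\]
in the cases (T0), (T1) and (T2), respectively. At depth $\tau$ we have
the trivial bound $\Delta=O(n)$. Iterating, the final carry word
satisfies $\|\Delta(C)\|_2=O(n(3/4)^\tau)=O(n^{24/25})$.

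Finally, $2G_n=|S|+|C|-|S\oplus C|$ for the final pair. By \eqref{lln},
the main terms of $|S|$ and $|S\oplus C|$ cancel.
\end{proof}

\subsection{Poisson approximation and periodic fluctuations}

We now return to unconditional probabilities.

\begin{prop}\label{pr-poi}
Write $x:=n/2^k$. For every fixed $R>1$, uniformly for $1/R\le x\le R$,
\begin{equation}\label{mix}
 \PP(L_n\le k)=\EE\bigl(e^{-x\Omega_n/4}\bigr)+o(1).
\end{equation}
Moreover, for $1\le x\le n$,
\begin{equation}\label{lower}
 \PP(L_n\le k)\le\PP\bigl(\Omega_n<x^{-1/50}\bigr)+O\bigl(x^{-1/25}\bigr).
\end{equation}
\end{prop}
\begin{proof}
Fix a good $\sigma$, and let $N_k$ be the number of regular columns $j$
for which $E_{j,k}$ occurs. Then $N_0=G_n+O(n^{7/10})$.

Expand the $r$th factorial moment of $N_k$ as a sum over $r$-tuples of
distinct columns. Use Proposition~\ref{pr-sample} for the separated
tuples, and \eqref{crude} for the $O(n^{r-1/2})$ others. With
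Proposition~\ref{pr-count}, this gives, for $1/R\le x\le R$,
\begin{align*}
 \EE\bigl(N_k(N_k-1)\cdots(N_k-r+1)\mid\sigma\bigr)
 &=2^{-rk}\bigl(\EE(G_n^r\mid\sigma)+O(n^{r-1/10})\bigr)\\
 &=\EE\bigl((x\Omega_n/4)^r\mid\sigma\bigr)+o(1).
\end{align*}
Since $x\Omega_n\le R$, the Bonferroni inequalities yield
$\PP(N_k=0\mid\sigma)=\EE(e^{-x\Omega_n/4}\mid\sigma)+o(1)$.

By \eqref{crude}, the probability that $E_{j,k}$ occurs for some
irregular $j\in[\sqrt n,2n-\sqrt n]$ is $O(n^{7/10}2^{-k})$. Now average
over $\sigma$. By \eqref{runs}, the columns outside this interval
contribute $O(\sqrt n\,2^{-k}+2^{-k/7})$. This proves \eqref{mix}.

For the lower tail, we center $2^kN_k$ at the random variable $N_0$
before taking the second moment. Write
\[
 2^kN_k-N_0=\sum_{j\text{ regular}}U_j,\qquad
 U_j:=2^k\mathbf 1_{E_{j,k}}-\mathbf 1_{E_{j,0}}.
\]
Given a good $\sigma$, \eqref{crude} shows that $U_j^2$ has mean
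$O(2^k)$ and that $U_jU_{j'}$ has mean $O(1)$ for $j\ne j'$. For
separated $j,j'$ the four main terms from Proposition~\ref{pr-sample}
cancel, and the mean is $O(n^{-1/10})$. The second moment of the sum is
therefore $O(n2^k+n^{19/10})$. By Proposition~\ref{pr-count},
\[
 \EE\bigl((N_k/x-\Omega_n/4)^2\mid\sigma\bigr)
 =O\bigl(x^{-1}+n^{-2/25}\bigr)=O\bigl(x^{-2/25}\bigr).
\]
Since $L_n\le k$ implies $N_k=0$, Markov's inequality gives
\eqref{lower}.
\end{proof}

The mean and the variance come from the next lemma, a case of Janson's
formulas for rounded random variables \cite{Janson}. We include the
short proof. The function $-g(-s)$ in it is the Mellin transform of
$x\mapsto\EE(e^{-x\Omega/4})$.

\begin{lmm}\label{lm-round}
Let $\Omega$ be either $1$ or uniform on $(0,1)$. Suppose that
\[
 \PP(L_n\le k)=\EE\exp\bigl(-n\Omega/2^{k+2}\bigr)+o(1)
\]
uniformly in $k\ge0$, and that $\PP(|L_n-\log_2n|>y)=O(e^{-cy})$ for
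some $c>0$, uniformly in $n$. Then
\begin{align*}
 \EE(L_n)&=\log_2n+\mu+\tfrac12+\varpi_1(\log_2n)+o(1),\\
 \VV(L_n)&=\frac{\pi^2/6+\VV(\log\Omega)}{(\log2)^2}+\frac1{12}
 +\varpi_2(\log_2n)+o(1),
\end{align*}
where $g(s)=-4^{-s}\Gamma(-s)\EE(\Omega^s)$ and
$\mu=(\gamma+\EE\log\Omega)/\log2-2$.
\end{lmm}
\begin{proof}
Let $\mathcal E$ be a standard exponential variable independent of
$\Omega$, and put $Y:=\log_2(\Omega/(4\mathcal E))$ and $t:=\log_2n$.
Then $\EE(2^{sY})=sg(s)$, $\EE(Y)=\mu$, and
\[
 \PP(\lceil t+Y\rceil\le k)=\EE\exp\bigl(-n\Omega/2^{k+2}\bigr).
\]
By the hypotheses, each moment of $L_n-t$ differs by $o(1)$ from that
of $\lceil t+Y\rceil-t$.

For small $z$, the moment generating function of the latter variable is
$\sum_k\phi(k-t)$, where $\phi(y):=e^{zy}\PP(y-1<Y\le y)$. This is a
periodic function of $t$, with $\ell$th Fourier coefficient
\[
 \int_{-\infty}^\infty\phi(y)e^{2\ell\pi iy}\,dy
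 =\frac{e^z-1}{\log2}\,g\Bigl(\frac z{\log2}+\chi_\ell\Bigr).
\]
These coefficients decay exponentially, because $\Gamma$ does on
vertical lines. Hence $W:=\lceil t+Y\rceil-t-\mu-\frac12$ satisfies
\[
 \EE(e^{zW})=\frac{\sinh(z/2)}{z/2}\,\EE\bigl(e^{z(Y-\mu)}\bigr)
 +\frac{2e^{-\mu z}\sinh(z/2)}{\log2}\sum_{\ell\ne0}
 g\Bigl(\frac z{\log2}+\chi_\ell\Bigr)e^{2\ell\pi it}.
\]
Expanding at $z=0$ gives $\EE(W)=\varpi_1(t)$ and
$\VV(W)=\VV(Y)+\frac1{12}+\varpi_2(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Here $\Omega_n=1$. By \eqref{upper} and \eqref{lower}, $L_n-\log_2n$ has
uniformly exponential tails. Letting $R\to\infty$ then extends
\eqref{mix} to all $k\ge0$, and Lemma~\ref{lm-round} gives the mean and
the variance.
\end{proof}

\section{Tree orders. II. Zero rows retained}\label{s-full}

A circuit with fixed wiring adds the zero rows along with the others.
For constant multipliers this variant is mentioned in \cite{IP} as lying
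outside the method used there. For two random factors, the law turns out
to depend on the tree, and it does so only through $\Omega_n$.

\begin{thm}\label{thm-full}
In the full mode, uniformly over all tree orders and all $k\ge0$,
\[
 \PP(L_n\le k)=\EE\exp\bigl(-n\Omega_n/2^{k+2}\bigr)+o(1).
\]
For the balanced order, all the conclusions of Theorem~\ref{thm-main}
hold. For the sequential order, that is, for the array multiplier,
\begin{align*}
 \PP(L_n\le k)&=\frac{1-\exp(-n/2^{k+2})}{n/2^{k+2}}+o(1),\\
 \EE(L_n)&=\log_2n+\frac{\gamma-1}{\log2}-\frac32+\varpi_1(\log_2n)+o(1),\\
 \VV(L_n)&=\frac{1+\pi^2/6}{(\log2)^2}+\frac1{12}+\varpi_2(\log_2n)+o(1),
\end{align*}
where now $g(s)=4^{-s}\Gamma(-1-s)$ and $\mu=(\gamma-1)/\log2-2$ in
\eqref{per}.
\end{thm}
\begin{proof}
We first show that $\Omega_n$ is rarely small. Let $1\le s\le\tau$. Walk
$s$ steps down from the root, always to a child owning the most
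summands. The node reached owns at least $\sqrt n$ rows, and each step
leaves aside a child or a single row. With probability at least
$1-2^{-s}-2^{-\sqrt n}$, both the node reached and one of the $s$ parts
left aside contain a row with $a_i=1$.

In that case, the first adder at the node where this part was left
aside has two inputs of weight $1$. Its carry word has weight at least
$1/2$. Following carry words to the root passes through at most $2s-1$
further adders, each of which keeps at least half of the weight. Hence
$\Omega_n\ge4^{-s}$. It follows that
\[
 \PP(\Omega_n<y)=O\bigl(\sqrt y+n^{-1/10}\bigr)\qquad(0<y\le1).
\]
With \eqref{lower}, this shows that both $\PP(L_n\le k)$ and
$\EE(e^{-x\Omega_n/4})$ are $O(x^{-1/100})$ for $1\le x\le n$. Together
with \eqref{upper}, this gives uniformly exponential tails for
$L_n-\log_2n$ and extends \eqref{mix} to all $k\ge0$.

In the balanced order, with probability $1-o(1)$ every node of depth at
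most $\tau$ owns a row with $a_i=1$. At depths less than $\tau$ we then
have
\[
 1-\omega(C_v)=\tfrac14\bigl(1-\omega(C_{v'})\bigr)
 +\tfrac12\bigl(1-\omega(C_{v''})\bigr),
\]
so that $1-\Omega_n\le(3/4)^\tau$.

In the sequential order, once a row with $a_i=1$ has been met, adding
the row of index $i'$ changes the weight $\omega$ of the carry word to
$(\omega+a_{i'})/2$. The same recursion, started from $0$, produces
$a/2^n$. Thus $\Omega_n-a/2^n\to0$ in probability, and $\Omega_n$ is
asymptotically uniform on $(0,1)$.

In both cases the Laplace transform of $\Omega_n$ converges uniformly on
$[0,\infty)$, since it is monotone and its limit is continuous and
vanishes at infinity. Lemma~\ref{lm-round} completes the proof.
\end{proof}

\section{Arbitrary orders}\label{s-any}

The theorem of \cite{IP} holds for every order. With a random
multiplier its upper bound survives, but the law does not. The first and
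the last summands hardly overlap, and this lets an order produce carry
words that vanish almost everywhere.

\begin{thm}\label{thm-any}
For every order and in either mode, $\EE(L_n)\le\log_2n+O(1)$. In the
skipping mode there is an order for which
\[
 \EE(L_n)\le3\log_2\log n+O(1).
\]
\end{thm}
\begin{proof}
The first assertion follows by summing \eqref{upper} over
$k\ge\log_2n$. For the second, let $d$ be the least integer with
$2^d\ge10\log_2n$, and put
\[
 T:=\lceil14\log_2n\rceil,\qquad K:=3^dT=O\bigl((\log n)^3\bigr).
\]

\emph{The order.} If $m<3K$, use any order. Otherwise form $K$ disjoint
triples of summands, each containing one of the first $K$ and one of the
last $K$ summands, and apply an adder to each triple. Split the $K$
carry words into $T$ groups of size $3^d$. Reduce each group by a
complete ternary tree of adders in which only the carry words are passed
on. This produces words $Z_1,\dots,Z_T$. Reduce all the sum words and
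the unused summands, in any way, to a pair $(S_0,C_0)$. Finish with
\[
 (S_s,C_s):=\CSA(S_{s-1},C_{s-1},Z_s)\qquad(1\le s\le T).
\]

\emph{The words $Z_s$.} With probability $1-O(1/n)$ we have $m\ge3K$,
the first $K$ summands have indices below $3K$, and the last $K$ have
indices at least $n-3K$. Fix such an $a$ and a column
$c\notin[n-3K,n+3K)$.

At most two members of each triple meet column $c$, and different
summands use different bits of $b$ there. So the carry bits produced by
the triples from column $c$ are independent, and each equals $1$ with
probability at most $p_0=1/4$. The majority of three independent bits,
each with probability at most $p_l$, has probability at most
$p_{l+1}:=3p_l^2$. Hence
\[
 \PP\bigl(Z_s(c+d+1)=1\mid a\bigr)\le p_d\le(3/4)^{2^d}\le n^{-4}.
\]
Thus, with probability $1-O(1/n)$, all the $Z_s$ vanish outside
$[n-4K,n+4K)$. Assume that they do.

\emph{The final pair.} Suppose that $(S_T,C_T)$ generates at a column
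$j\notin[n-4K,n+6K)$. All the $Z_s$ vanish on $[j-T,j]$.

Suppose that $(S_s,C_s)$ generates at $i=j-T+s$ and propagates on
$(i,j]$, where $s\ge1$. Then $C_s(i)=1$ shows that $(S_{s-1},C_{s-1})$
generates at $i-1$, and $S_s(i)=1$ shows that it propagates at $i$. The
latter gives $C_s(i+1)=0$, hence $S_s(i+1)=1$ if $i<j$, and so on up to
$j$. By downward induction on $s$, the pair $(S_0,C_0)$ generates at
$j-T$ and propagates on $(j-T,j]$. Therefore
\[
 (S_0+C_0)\bmod2^{j+1}<2^{j-T+1}.
\]
The sum $Z_1+\dots+Z_T$ is divisible by $2^{j+1}$ if $j<n-4K$, and is
less than $2^{j-T}$ if $j\ge n+6K$. In either case
$ab\bmod2^{j+1}<2^{j-T+2}$, so that $R_{j-T+1,T-1}$ occurs. By
\eqref{runs}, this happens for some $j$ with probability $O(1/n)$.

So, except with probability $O(1/n)$, all chains start in a fixed set
of $10K$ columns. Using \eqref{runs} once more,
\[
 \PP(L_n>k)=O\bigl(K2^{-k}+2^{-k/7}+n^{-1}\bigr).
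\]
Since $L_n\le2n$, summation gives $\EE(L_n)\le\log_2K+O(1)$.
\end{proof}

\section{Conclusions and extensions}

Theorems~\ref{thm-main} and \ref{thm-any} answer the question of Izsak
and Pippenger. For two random factors the longest carry chain depends on
the order of the additions. Within the class of tree orders it has
asymptotically the law found for a single addition, as long as zero rows
are skipped.

\paragraph{Other orders.}
Lemma~\ref{lm-forget} relies on the two outputs of an adder entering
either one adder or two consecutive adders. Wallace's layered scheme
\cite{Wallace}, also considered in \cite{IP}, is in general not a tree
order. For it we have proved only the upper bounds \eqref{upper} and
$\EE(L_n)\le\log_2n+O(1)$. Its limit law remains to be found.

\paragraph{Rates of convergence.}
Propositions~\ref{pr-sample} and \ref{pr-count} save a power of $n$,
but we used factorial moments of fixed order only. Our error terms are
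therefore $o(1)$, whereas explicit rates are known for addition and for
constant multipliers.

\end{document}
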